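\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{ConstructionA}{Construction A}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prism}{{\boldsymbol\Delta}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathbf B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
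\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fh}{\mathrm{fh}}
\newcommand{\PD}{\mathrm{PD}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Prismatic Herr complexes for de Rham lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime, $K$ a $p$-adic field with perfect residue field, and $T$ a lattice in a de Rham representation of $G_K$. We take the Breuil--Kisin module of $T$ over a Galois extension where $T$ becomes semistable, invert the variable $u$, and form two Herr complexes. Their first cohomology groups are exactly the integral Bloch--Kato groups $H^1_f(K,T)$ and $H^1_g(K,T)$. The Hodge--Tate weights are arbitrary and the extension may be wildly ramified. We determine the cohomology in the remaining degrees, and show that modulo $p^n$ both complexes compute all of Galois cohomology. The prismatic Herr complex of Du and Zhao is defined for $p>2$ and semistable $T$, and in general recovers the local condition only after inverting $p$. We also compute the rational second cohomology of their complex and prove a vanishing that they expected.
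\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Integral local conditions.}
For an abelian variety $A$ over a finite extension $K$ of $\Q_p$, Kummer theory embeds the $p$-adic completion of $A(K)$ in $H^1(K,T_pA)$. Whatever the reduction of $A$, the image can be described from the Galois module alone \cite[Example~3.11]{BK90}, and the description makes sense for every de Rham representation. Let $K$ now be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$, and let $V$ be a de Rham representation of $G_K$. The subspaces
\[
H^1_f(K,V)\subset H^1_g(K,V)\subset H^1(K,V)
\]
consist of the classes that vanish after tensoring with $\B_\cris$ and $\B_\dR$, respectively. For a stable lattice $T\subset V$ and $\star\in\{f,g\}$, let $H^1_\star(K,T)$ be the preimage of $H^1_\star(K,V)$ in $H^1(K,T)$, and let $H^1_\star(K,V/T)$ be its image in $H^1(K,V/T)$.

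Suppose that $p>2$ and that $V$ is crystalline or semistable. Du and Zhao \cite{DZ} use the Breuil--Kisin module of $T$ to construct three-term complexes $\cC^{\cris,\fh}_{\varphi,\tau}(T)$ and $\cC^{\st,\fh}_{\varphi,\tau}(T)$. By their Theorem~A, first cohomology injects into $H^1_f(K,T)$ in the crystalline case and into $H^1_g(K,T)$ in the semistable case, with torsion cokernel. The cokernel is zero when all Hodge--Tate weights are $\leq0$, where $\Q_p(1)$ has weight $-1$. It can be nonzero already for $\Z_p(-1)$ \cite[Example~6.21]{DZ}.

We obtain an integral isomorphism for both conditions, for all de Rham lattices and for all primes. The construction allows poles at $u=0$ and takes the residue of a cocycle at that point.

\begin{ConstructionA}[see Definitions~\ref{def:res} and~\ref{def:herr}]
Choose a finite Galois extension $L/K$ over which $V$ is semistable, and a uniformizer of $L$ with Eisenstein polynomial $E(u)$. Let $\fM$ be the Breuil--Kisin module of $T|_{G_L}$. It is the degree-zero term of a \v Cech--Alexander complex $(\fM^\bullet,\partial)$ which records the prismatic descent datum together with the action of $\Gal(L/K)$. Put
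\[
M=\fM[1/u],\qquad M_E=M[1/E],\qquad Z=Z^1(\fM^\bullet[1/u]),\qquad Z^\sharp=Z+\partial M_E .
\]
Frobenius maps $Z$ into $Z^\sharp$. There is a residue map $\res\colon Z^\sharp\to\cR$ to a finite-dimensional $W(k)[1/p]$-vector space with Frobenius. We define complexes starting in degree $0$ by
\begin{align*}
\cC_g(T)&=\big[M\xrightarrow{d^0}M_E\oplus Z\xrightarrow{d^1}Z^\sharp\big],\\
\cC_f(T)&=\big[M\xrightarrow{d^0}M_E\oplus Z\xrightarrow{d^1_f}Z^\sharp\oplus\cR\xrightarrow{d^2_f}\cR\big],
\end{align*}
where
\begin{align*}
d^0(m)&=\big((\varphi-1)m,\partial m\big),& d^1(a,b)&=\partial a-(\varphi-1)b,\\
d^1_f(a,b)&=\big(d^1(a,b),\res b\big),& d^2_f(c,r)&=\res c+(\varphi-1)r.
\end{align*}
\end{ConstructionA}

If $L=K$, then $\cR=D_\st(V)/ND_\st(V)$ with Frobenius $p\varphi$. If moreover $p>2$, then $\partial$ is the operator $\tau_\fM-1$ of \cite{DZ}, and the elements of $Z$ without poles form their group $N_\st(\fM)$.

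\begin{theoremA}[= Theorem~\ref{thm:main}]
Let $p$ be any prime and let $T$ be a lattice in a de Rham representation $V$ of $G_K$. For $\star\in\{f,g\}$ there is a natural map $\cC_\star(T)\to R\Gamma(K,T)$ which induces isomorphisms
\[
H^0(\cC_\star(T))\simeq H^0(K,T),\qquad H^1(\cC_\star(T))\simeq H^1_\star(K,T)
\]
and quasi-isomorphisms $\cC_\star(T)\otimes^{\mathbf L}\Z/p^n\simeq R\Gamma(K,T/p^n)$ for all $n$. Moreover,
\[
H^2(\cC_f(T))\simeq H^1(K,V/T)/H^1_f(K,V/T),\qquad H^3(\cC_f(T))\simeq H^2(K,V/T).
\]
\end{theoremA}

Theorem~\ref{thm:main} also describes $H^2(\cC_g(T))$. If $K/\Q_p$ is finite, it follows that $H^i(\cC_f(T))$ and $H^{3-i}(\cC_f(T^\vee(1)))$ are Pontryagin dual. For an abelian variety with arbitrary reduction, the groups in degrees $1$ and $2$ are $A(K)^\wedge_p$ and $H^1(K,A)[p^\infty]$. In particular the whole complex is usually not perfect. The integral Bloch--Kato complex is its truncation $\tau_{\leq1}\cC_f(T)$.

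\smallskip
\noindent\textbf{The role of the poles.}
The integral defect in \cite{DZ} arises because $T\mapsto\fM$ fails to be exact at the closed point $(p,u)$. Inverting $u$ removes that point, and the reduction of $M$ modulo $p$ is the \'etale $\varphi$-module of $T/p$. It also removes the point $u=0$ of characteristic zero. Since monodromy is nilpotent, poles at that point do not change rational cohomology. The complex is then determined by its rationalization and its reductions modulo $p^n$.

The poles are also needed for descent. When $L/K$ is wildly ramified, $\fM^\bullet$ can have cohomology in infinitely many degrees (Example~\ref{eg:wild}). After inverting $u$, the two-term description of \cite[Theorem~B]{DZ} holds again.

\begin{theoremB}[= Theorem~\ref{thm:amplitude}]
For every $L/K$ as in Construction~A, the inclusion of $[M\xrightarrow{\partial}Z]$ in $\fM^\bullet[1/u]$ is a quasi-isomorphism. If $L=K$, taking a linear coefficient identifies $Z$ with $M$.
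\end{theoremB}

\noindent\textbf{The $E$-localized complex in degree two.}
Du and Zhao leave the second cohomology of their localized complex undetermined. For non-negative weights they expect it to be torsion \cite[Remark~6.22]{DZ}. We compute it rationally in all weights.

\begin{theoremC}[= Theorem~\ref{thm:H2}]
Let $p>2$, let $V$ be semistable, and let $r$ be the number of negative Hodge--Tate weights of $V$, counted with multiplicity. There is an exact sequence
\[
0\to \frac{D_\st(V)}{ND_\st(V)+(p\varphi-1)D_\st(V)}\to H^2\big(\cC^{\st,\fh}_{\varphi,\tau}(T)\big)[1/p]\to K^r\to0 .
\]
If $V$ is crystalline, then $H^2(\cC^{\cris,\fh}_{\varphi,\tau}(T))[1/p]\simeq K^r$. In either case $H^2$ is torsion if and only if all weights are non-negative.
\end{theoremC}

\noindent\textbf{Related works.}
With rational coefficients, complexes for the local conditions of a de Rham representation are classical \cite{BK90,FPR}. Integrally, Nekov\'a\v r \cite{Nek18} computed $H^1_f$ of a $p$-divisible group from its Breuil--Kisin module, in his study of tamely potentially Barsotti--Tate representations. Abhinandan \cite{Abh} constructed a complex from Wach modules for unramified $K$. \v Coupek, Gazaki and Marmora \cite{CGM} proved the integral comparison for crystalline and semistable lattices with weights $\leq0$; the integral part of \cite[Theorem~A]{DZ} rests on their result. For crystalline lattices of arbitrary weights, Pentland \cite{Pen} identified the first syntomic cohomology of the associated $F$-gauge with $H^1_f$ after inverting $p$, and Min \cite{Min} bounded the integral cokernel.

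Several of our steps follow earlier arguments. Using prismatic \v Cech cocycles as the terms of a Herr complex, and reading its first cohomology as an extension group, are ideas from \cite{DZ}. Lemma~\ref{lem:twoterm} is a form of the two-term description of prismatic cohomology of Gao, Min and Wang \cite{GMW}. Subsection~\ref{ss:breuil} recalls the standard passage to Breuil modules. The approximation in Appendix~\ref{app} is similar in spirit to the proof of rational degree-two vanishing in \cite[Proposition~4.12]{Pen}.

\section{Notation}

The prime $p$ is arbitrary except in Section~\ref{sec:H2}. Let $K$ and $k$ be as above, and put $K_0=W(k)[1/p]$. Fix a finite Galois extension $L/K$ in $\overline K$, with group $G$, residue field $k_L$ and uniformizer $\pi$. Put
\[
W=W(k_L),\qquad L_0=W[1/p],\qquad \fS=W[[u]],\qquad\varphi(u)=u^p,\qquad \fm=(p,u).
\]
Let $E\in W[u]$ be the minimal polynomial of $\pi$, and put $\beta=\pi E'(\pi)\neq0$.

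Throughout, $T$ is a stable lattice in a representation $V$ of $G_K$ which is semistable over $L$. Every de Rham representation has this property for some $L$ \cite{Ber02}. We write $D_{\st,L}(V)$ and $D_{\cris,L}(V)$ for the modules of $V|_{G_L}$, so that $D_\cris(V)=D_{\cris,L}(V)^G$.

A subscript $\Q$ means that $p$ is inverted, and a subscript $E$ that $E$ is inverted. A cosimplicial module is regarded as a complex with differential $\partial$ and cocycles $Z^i$. Realization functors are covariant, and $\Q_p(1)$ has Hodge--Tate weight $-1$.

\section{Prismatic period rings and equivariant \texorpdfstring{$F$}{F}-crystals}

\subsection{Products of conjugate Breuil--Kisin prisms}
We work on the strict absolute logarithmic prismatic site of $\Spf(\cO_L)$ with its canonical log structure \cite[\S2]{DLMS}. For $g\in G$, let $\fS_g$ be the logarithmic Breuil--Kisin prism of the uniformizer $g\pi$. Each $\fS_g$ covers the final object.

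For $\mathbf g=(g_0,\ldots,g_n)\in G^{n+1}$, let $A_{\mathbf g}$ be the coproduct of $\fS_{g_0},\ldots,\fS_{g_n}$. Exactifying the diagonal presents it as the prismatic envelope of the surjection
\begin{equation}\label{eq:envelope}
\fS_{g_0}[v_1^{\pm1},\ldots,v_n^{\pm1}]\longrightarrow\cO_L,\qquad v_j\longmapsto g_j\pi/g_0\pi,\qquad \varphi(v_j)=v_j^p .
\end{equation}
The $j$-th structure map sends $u$ to $u_j=u_0v_j$, and is faithfully flat (see \cite[Proposition~3.13]{BS22} and \cite[\S2]{DLMS}). Thus neither the ideal $(u_j)$ nor the prism ideal depends on $j$. We denote these ideals by $(u)$ and $(E)$. Tensor products are taken along the zeroth structure map.

The group $G$ acts on the site and permutes the $\fS_g$ simply transitively. We obtain three cosimplicial rings
\[
\widetilde A^n=\prod_{\mathbf g\in G^{n+1}}A_{\mathbf g},\qquad
A^n=(\widetilde A^n)^G\simeq\prod_{g_0=1}A_{\mathbf g},\qquad
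A_L^n=A_{(1,\ldots,1)} .
\]
The last one is denoted $A_\st^{(n+1)}$ in \cite{DL,DZ}. In $A_L^n$ put $x_j=v_j-1$ and $z_j=x_j/E(u_0)$; we omit the index when $n=1$. By \cite[Proposition~2.14]{DLMS},
\begin{equation}\label{eq:PD}
A_L^n/E=\cO_L\langle z_1,\ldots,z_n\rangle^\wedge_\PD .
\end{equation}
We have $E(u_1)/E(u_0)\equiv1+\beta z\pmod E$. Hence $A_L^\bullet/E$ is the ring of functions on the nerve of the commutative group with law $z+z'+\beta zz'$.

\subsection{The crystal of a de Rham lattice}
We use the following known results; see \cite[Theorem~1.3(2)]{DLMS} and \cite{DL} for the equivalence, and \cite[\S\S1.2--1.3]{Kis06} for the two properties of Kisin's functor.

\begin{thm}\label{thm:class}
\'Etale realization is an equivalence from finite locally free $F$-crystals on the logarithmic prismatic site of $\cO_L$ to lattices in semistable representations of $G_L$. The value on $\fS$ of the crystal of $T$ is the Breuil--Kisin module $\fM(T)$. The functor $T\mapsto\fM(T)_\Q$ is exact. At the prime $(E)$, the elementary divisors of $\varphi^*\fM(T)$ relative to $\fM(T)$ are $E^{h_1},\ldots,E^{h_d}$, where the $h_j$ are the Hodge--Tate weights.
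\end{thm}

Let $\fM_\Prism$ be the crystal of $T|_{G_L}$, and put $\fM=\fM(T)$. The local system $T$ on $\Spa L$ is $G$-equivariant, and \'etale realization commutes with automorphisms of $L$. By full faithfulness, $\fM_\Prism$ is a $G$-equivariant $F$-crystal. In the same way, equivariant $F$-crystals are equivalent to $G_K$-lattices that are semistable over $L$. Put
\[
\widetilde\fM^n=\prod_{\mathbf g}\fM_\Prism(A_{\mathbf g}),\qquad \fM^n=(\widetilde\fM^n)^G=A^n\otimes_\fS\fM,\qquad \fM^n_L=\fM_\Prism(A^n_L).
\]
Thus $\fM^0=\fM$, and Frobenius is a cosimplicial map $\fM^\bullet\to\fM^\bullet_E$.

In the next two lemmas, $\cF$ is one of the modules $u^aE^b\fM$ with $a,b\in\Z\cup\{-\infty\}$, or the quotient of one of them by a smaller one. The exponent $-\infty$ means localization, so $M=\fM[1/u]$ and $M_E$ are included. The ideals $(u)$ and $(E)$ are cosimplicial and $G$-stable, so $\cF$ gives cosimplicial modules $\widetilde\cF^\bullet$, $\cF^\bullet$ and $\cF_L^\bullet$.

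\begin{lem}\label{lem:descent}
The projection $\widetilde\cF^\bullet\to\cF^\bullet_L$ is a quasi-isomorphism, and $\cF^\bullet\simeq R\Gamma(G,\widetilde\cF^\bullet)$. The kernel of $H^i(\cF^\bullet)\to H^i(\cF^\bullet_L)$ is killed by $|G|$, and $H^i(\cF^\bullet)_\Q=H^i(\cF^\bullet_L)_\Q^G$.
\end{lem}

\begin{proof}
If $\cF=u^aE^b\fM$ with $a,b\in\Z$, then $\widetilde\cF^\bullet$ descends to a finite locally free crystal. Such a crystal has no higher cohomology on any prism, by completely faithfully flat descent (see \cite[Corollary~3.12]{BS22}). Both $\widetilde\cF^\bullet$ and $\cF_L^\bullet$ are \v Cech complexes for covers of the final object, so both compute its cohomology. Filtered colimits and the five lemma give the first assertion for the other $\cF$. Each $\widetilde\cF^n$ is a coinduced $G$-module, which gives the second. The last two follow from the norm map $\widetilde\cF^\bullet\to\cF^\bullet$.
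\end{proof}

\subsection{A two-term model over \texorpdfstring{$L$}{L}}
The $\fS$-module $A^1_L$ is flat and complete. By \eqref{eq:PD}, lifts of the divided powers of $z$ form a topological basis. We may therefore fix an $\fS$-linear map $\lambda\colon A^1_L\to\fS$ which kills $1$ and which modulo $E$ takes the coefficient of $z$. Put $\nabla=(\lambda\otimes1)\circ\partial\colon\cF\to\cF$.

\begin{lem}\label{lem:twoterm}
The map $\cF^\bullet_L\to[\cF\xrightarrow{\nabla}\cF]$ given by the identity in degree $0$ and by $\lambda\otimes1$ in degree $1$ is a quasi-isomorphism. Equivalently, $H^i(\cF_L^\bullet)=0$ for $i\geq2$, and $\lambda\otimes1\colon Z^1(\cF^\bullet_L)\to\cF$ is bijective.
\end{lem}

\begin{proof}
As before we may assume that $\cF$ is finite free. Both complexes are then complete for their $\fm$-adic filtrations, which the differentials preserve. By flatness, each graded piece of $\cF_L^\bullet$ is the standard cochain complex of a representation $X$ of the group scheme $\Spec B$, where $B=A^1_L/\fm=k_L\langle z\rangle_\PD$. It suffices to prove the assertion for all representations $X$, with $\lambda$ the coefficient of $z$. Both sides are exact functors of $X$.

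On the regular representation $B$ we have $\nabla=(1+\beta z)\,d/dz$. This operator is surjective with kernel $k_L$, since $1+\beta z$ is a unit. So the assertion holds for $B$, and hence for $X\otimes B$, which is a direct sum of copies of $B$. The group is commutative, so $\nabla$ is an endomorphism of the representation $B$. The exact sequence
\[
0\longrightarrow X\longrightarrow X\otimes B\xrightarrow{1\otimes\nabla}X\otimes B\longrightarrow0
\]
now gives the assertion for $X$.
\end{proof}

\section{Principal parts and residues}

We compute the rational cohomology of the principal parts of $\fM^\bullet$ at the two points $u=0$ and $E=0$.

\subsection{The Breuil module}\label{ss:breuil}
Put $P^n=\fS[[x_1,\ldots,x_n]]$, and let $J=(E,x_1,\ldots,x_n)$ be the kernel of $P^n\to\cO_L$. Let $S^n$ be the $p$-completed divided power envelope of $J$. Then $S=S^0$ is Breuil's ring, and $S^n=S\langle x_1,\ldots,x_n\rangle^\wedge_\PD$. This is a $p$-torsion-free $\delta$-ring in which $\varphi(E)/p$ is a unit and $p$ divides $\varphi(x_j)$. By the universal property of prismatic envelopes, the Frobenius of $P^\bullet$ extends to a map of cosimplicial $\delta$-rings $\phi\colon A_L^\bullet\to S^\bullet$. Put
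\[
\cD^\bullet=S^\bullet_\Q\otimes_{\phi,A_L^\bullet}\fM_L^\bullet .
\]
Its linearized Frobenius is bijective.

The coefficient of $x$ in the descent datum is an operator $N$ on $\cD^0$. It satisfies the Leibniz rule for $u\,d/du$, and $N\varphi=p\varphi N$. By the cocycle condition, the descent datum is the Taylor series $(1+x)^N$. By \cite[Proposition~6.2.1.1]{Bre97}, specialization at $u=0$ has a unique $\varphi$-equivariant $L_0$-linear section, and this section commutes with $N$. Let $D$ be its image. Then $\cD^0=S_\Q\otimes_{L_0}D$, the operator $N$ is nilpotent on $D$, and the descent datum on $D$ is
\begin{equation}\label{eq:exp}
\exp(\ell N),\qquad \ell=\log(1+x).
\end{equation}

Choose a compatible system $\pi^\flat$ of $p$-power roots of $\pi$, and map $\fS$ to $A_{\inf}$ by $u\mapsto[\pi^\flat]$. The group $G_K$ acts on the resulting log prism, compatibly with its action on $\cO_L$. The comparison for Breuil--Kisin--Fargues modules \cite[Lemma~4.26]{BMS} gives
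\[
\B_\cris\otimes_{L_0}D=\B_\cris\otimes_{\varphi,A_{\inf}}\fM_\Prism(A_{\inf})\simeq\B_\cris\otimes_{\Q_p}V,
\]
where the isomorphism respects $\varphi$ and $G_K$. An element $\sigma\in G_L$ acts on $D$ by the specialization of \eqref{eq:exp} at $1+x=\sigma[\pi^\flat]/[\pi^\flat]$. Hence $\exp(-\log[\pi^\flat]\,N)D$ consists of $G_L$-invariants of $\B_\st\otimes V$, and by dimension it equals $D_{\st,L}(V)$. We identify $D$ with $D_{\st,L}(V)$ in this way; the normalization of $N$ by a nonzero scalar will not matter. In particular,
\begin{equation}\label{eq:Dcris}
D^{N=0}=D_{\cris,L}(V)\quad\text{inside }\B_\cris\otimes V .
\end{equation}

\subsection{Principal parts at \texorpdfstring{$u=0$}{u=0}}

\begin{prop}\label{prop:u}
\leavevmode
\begin{enumerate}
\item For $m\neq0$, the complex $(u^m\fM^\bullet/u^{m+1}\fM^\bullet)_\Q$ is acyclic.
\item The complex $(\fM_L^\bullet/u)_\Q$ is quasi-isomorphic to $[D\xrightarrow{N}D]$, with Frobenius $\varphi$ in degree $0$ and $p\varphi$ in degree $1$.
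\item There is an isomorphism $H^0(\fM^\bullet/u)_\Q\simeq D_\cris(V)$, natural in $T$ and compatible with Frobenius.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $\overline A^n=A^n_L/u$ is $p$-complete and $p$-torsion-free, and $J\overline A^n=p\overline A^n$. So $P^n\to\overline A^n$ extends to a $\delta$-map $S^n\to\overline A^n$. Its composite with $\phi$ is the reduction of Frobenius, by the universal property of $A^n_L$. The Frobenius of the crystal therefore identifies $\overline A^\bullet\otimes_{S^\bullet}\cD^\bullet$ with $(\fM_L^\bullet/u)_\Q$. Thus $(u^m\fM_L^\bullet/u^{m+1}\fM_L^\bullet)_\Q$ is given by $D$ with descent datum $(1+x)^m\exp(\ell N)$. A full flag of $D$ stable under $N$ filters this complex with graded pieces
\[
\Gamma_m=(u^mA_L^\bullet/u^{m+1}A_L^\bullet)_\Q .
\]
By Lemma~\ref{lem:twoterm}, $\Gamma_m$ is quasi-isomorphic to an $L_0$-linear complex $[L_0\to L_0]$.

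In $\overline A^1$ we have $x=E(0)z\neq0$. The element $z$ is nilpotent modulo $p$, and $x^{i-1}/i\in z\overline A^1$ for $i\geq2$. Hence the expressions in parentheses in
\[
\ell=x\Big(1+\sum_{i\geq2}\frac{(-x)^{i-1}}{i}\Big),\qquad
(1+x)^m-1=mx\Big(1+\sum_{i\geq2}\binom{m-1}{i-1}\frac{x^{i-1}}{i}\Big)
\]
are units. For $m\neq0$ it follows that $H^0(\Gamma_m)=0$, so $\Gamma_m$ is acyclic. With Lemma~\ref{lem:descent} this proves (1).

For $m=0$ there are no nonzero coboundaries in degree $1$, so $1$ and $\ell$ are bases of $H^0(\Gamma_0)$ and $H^1(\Gamma_0)$. For $d\in D$, the element $c(d)=\sum_{i\geq1}\ell^iN^{i-1}d/i!$ is a cocycle, and $c(Nd)=\partial d$. The resulting map $[D\xrightarrow ND]\to(\fM_L^\bullet/u)_\Q$ is a quasi-isomorphism on each graded piece of the flag. Since $\varphi(\ell)=p\ell$, we have $\varphi(c(d))=c(p\varphi d)$. This proves (2).

By (2) and \eqref{eq:Dcris}, $H^0(\fM_L^\bullet/u)_\Q=D_{\cris,L}(V)$. To deduce (3) from Lemma~\ref{lem:descent}, we check that the two actions of $G$ agree. The $G_K$-equivariant map $A_{\inf}\to W(\overline k)$ kills $u$ and extends to $\B^+_\cris\to W(\overline k)_\Q$. Evaluation on the log prism $W(\overline k)$ maps $H^0(\fM_L^\bullet/u)_\Q$ equivariantly to
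\[
\fM_\Prism(W(\overline k))_\Q\simeq W(\overline k)\otimes_WD .
\]
Specialization of $\B_\cris^+\otimes D$ maps $D_{\cris,L}(V)$ equivariantly to the same module. Both maps are the injection $d\mapsto1\otimes d$, so the actions agree.
\end{proof}

Modulo any power of $u$, the element $E$ is a unit of $\fS_\Q$. Hence
\begin{equation}\label{eq:polar}
(M^\bullet/u^m\fM^\bullet)_\Q=(M_E^\bullet/u^m\fM_E^\bullet)_\Q\qquad(m\in\Z).
\end{equation}
By Proposition~\ref{prop:u}(1), this complex is acyclic for $m=0$. For $m=1$ it carries a Frobenius endomorphism and is quasi-isomorphic to its subcomplex $(\fM^\bullet/u)_\Q$.

\begin{defn}\label{def:res}
Put $\cR=H^1(\fM^\bullet/u)_\Q$, a finite-dimensional $K_0$-vector space with Frobenius. The \emph{residue} is the map
\[
\res\colon H^1(M_E^\bullet)\longrightarrow H^1(M_E^\bullet/u\fM_E^\bullet)_\Q\simeq\cR .
\]
We use the same symbol for the induced maps on cocycles and on $H^1(M^\bullet)$. On $H^1(M^\bullet)$ it satisfies $\res\circ\varphi=\varphi\circ\res$.
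\end{defn}

\subsection{Principal parts at \texorpdfstring{$E=0$}{E=0}}
Modulo a power of $E$, inverting $u$ is the same as inverting $p$. So
\[
\Pi^\bullet:=M_E^\bullet/M^\bullet=(\fM_E^\bullet/\fM^\bullet)_\Q
\]
is a complex of $\Q_p$-vector spaces. Fix $h\geq0$ with $\varphi(\fM)\subset E^{-h}\fM$.

\begin{prop}\label{prop:E}
\leavevmode
\begin{enumerate}
\item For $-\infty\leq a\leq b<\infty$, both $H^0$ and $H^1$ of $(E^a\fM_L^\bullet/E^b\fM_L^\bullet)_\Q$ are $L$-vector spaces of dimension $\#\{j:a\leq h_j<b\}$. The maps on cohomology obtained by decreasing $a$ are injective.
\item The map $\varphi\colon H^1(M_L^\bullet)\to H^1(E^{-h}M_L^\bullet/M_L^\bullet)$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\widehat A^n$ be the $E$-adic completion of $(A_L^n)_\Q$, and let $\widehat P^n$ be the $J$-adic completion of $P^n_\Q$. Then $\widehat P^n=L[[t_0,\ldots,t_n]]$ with $t_j=u_j-\pi$. There are cosimplicial maps
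\[
A_L^\bullet\xrightarrow{\ \phi\ }S^\bullet\longrightarrow\widehat P^\bullet\longrightarrow\widehat A^\bullet .
\]
The composite is Frobenius followed by the natural map. Indeed, the two maps agree on $P^n$. They agree on each $\delta^i(z_j)$, because this element is moved into $P^n$ by a product of powers of $p$ and of the $\varphi^s(E)$, $s\geq0$, and Frobenius sends such a product to a unit of $\widehat A^n$. They then agree modulo every power of $E$ by continuity.

The ring $\widehat P^\bullet$ is the completed \v Cech nerve of $L\to L[[t]]$, a map with the retraction $t\mapsto0$. Hence $\widehat P^\bullet$ has no higher cohomology, and
\[
\widehat P^\bullet\otimes_{S^\bullet}\cD^\bullet=\widehat P^\bullet\otimes_LD'
\]
for an $L$-vector space $D'$. Frobenius on $M^\bullet_L$, followed by reduction to $E^{-h}M^\bullet_L/M^\bullet_L$, factors through this complex. This proves (2).

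Frobenius also identifies $\widehat A^\bullet_E\otimes_LD'$ with $\widehat A^\bullet_E\otimes_{A_L^\bullet}\fM_L^\bullet$. So $\widehat\fM=L[[t]]\otimes_\fS\fM$ is a lattice in $D'((t))$. We claim that if a Laurent polynomial $\sum d_it^i$ lies in $\widehat\fM$, then so does each term. Put $q=t_1/t_0$, a unit of $\widehat A^1$ congruent to $1+\beta z$ modulo $t_0$. The descent datum gives
\[
\sum q^i\cdot d_it_0^i\in\widehat A^1\otimes_{L[[t_0]]}\widehat\fM .
\]
The powers of $q$ are linearly independent over $L$ modulo $t_0$. As $\widehat A^1$ is $t_0$-torsion-free and $t_0$-complete, there are $L[[t_0]]$-linear functionals on it dual to any finite set of these powers. Applying them proves the claim.

It follows that $\widehat\fM=\bigoplus_jL[[t]]\,t^{-h_j}d_j$ for a basis $(d_j)$ of $D'$, where the exponents are the Hodge--Tate weights by Theorem~\ref{thm:class}. Thus, compatibly in $a$ and $b$,
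\[
(E^a\fM_L^\bullet/E^b\fM_L^\bullet)_\Q\simeq\bigoplus_j\,(E^{a-h_j}A_L^\bullet/E^{b-h_j}A_L^\bullet)_\Q .
\]
The descent datum of $E^iA_L^\bullet/E^{i+1}A_L^\bullet$ is $(1+\beta z)^i$. By Lemma~\ref{lem:twoterm} this complex is quasi-isomorphic to $[\cO_L\xrightarrow{i\beta}\cO_L]$, which is rationally acyclic unless $i=0$. So in each summand at most one graded piece has cohomology, and (1) follows.
\end{proof}

\begin{cor}\label{cor:sharp}
Put $Z=Z^1(M^\bullet)$ and $Z^\sharp=Z+\partial M_E\subset Z^1(M_E^\bullet)$. Then $\varphi(Z)\subset Z^\sharp$.
\end{cor}

\begin{proof}
The subgroup $Z^\sharp$ is the kernel of $Z^1(M_E^\bullet)\to H^1(\Pi^\bullet)$. By Lemma~\ref{lem:descent}, the target injects into $H^1(\Pi_L^\bullet)$. Now apply Proposition~\ref{prop:E}(2).
\end{proof}

\section{Localized prismatic cohomology via two-term complexes}

\subsection{The \'etale comparison}
Since $E\equiv u^{\deg E}\pmod p$, the modules $M^n$, $M^n_E$ and $\fM^n_E$ have the same $p$-adic completion, which we denote by $(M^n)^\wedge$.

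\begin{prop}\label{prop:etale}
\leavevmode
\begin{enumerate}
\item There is a natural quasi-isomorphism $\fib(\varphi-1\mid(M^\bullet)^\wedge)\simeq R\Gamma(K,T)$, compatible with short exact sequences of lattices.
\item There is an exact functor $\mathbf D^\bullet$ from finite discrete $\F_p[G_K]$-modules to cosimplicial modules over $A^\bullet[1/u]/p$ such that
\[
\mathbf D^\bullet(T/p)=M^\bullet/p,\qquad \mathbf D^\bullet(T/p\otimes\F_p[G])=\widetilde M^\bullet/p .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For a bounded prism $(A,I)$, let $Y(A)$ be the generic fibre of the perfectoid ring $A_{\mathrm{perf}}/I$. By \cite[Proposition~3.6 and the proof of Corollary~3.7]{BS23}, \'etale $\varphi$-modules over $A[1/I]^\wedge_p$ are naturally equivalent to lisse $\Z_p$-sheaves on $Y(A)$. The equivalence holds for perfect complexes, so the fibre of $\varphi-1$ computes cohomology on $Y(A)$.

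We identify $Y(A_{\mathbf g})$. Let $(R,R^+)$ be a perfectoid pair over $L$. By \eqref{eq:envelope}, a map of prisms $A_{\mathbf g}\to W(R^{+\flat})$ over $\cO_L$ amounts to compatible systems of $p$-power roots of $g_0\pi$ and of each $g_j\pi/g_0\pi$ in $R^+$. Since $R^+$ is integrally closed in $R$, this is the same as a compatible system of roots of each $g_j\pi$ in $R$. Let $Y$ be the adic spectrum of the completion of $L(\pi^{1/p^\infty})$, and let $Y^\bullet$ be the \v Cech nerve of the pro-\'etale cover $Y\to\Spa K$. The base change $Y\times_K\Spa L$ is the disjoint union of the Kummer towers of the $g\pi$. We conclude that
\[
Y(\widetilde A^\bullet)=Y^\bullet\times_K\Spa L,\qquad Y(A^\bullet)=Y^\bullet .
\]
By the definition of \'etale realization and of the equivariant structure, $(M^\bullet)^\wedge$ corresponds to the pullback of $T$ to $Y^\bullet$. Pro-\'etale descent gives (1).

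For (2), let $\mathbf D^n(X)$ be the $\varphi$-module of the pullback of $X$ to $Y^n$. The second formula holds because $\F_p[G]$ is the direct image of $\F_p$ from $\Spa L$, and $A^n\to\widetilde A^n$ is the split covering which corresponds to $Y^n\times_K\Spa L\to Y^n$.
\end{proof}

\subsection{Vanishing above degree one}

\begin{thm}\label{thm:amplitude}
For $i\geq2$ we have $H^i(M^\bullet)=H^i(M_E^\bullet)=0$. If $L=K$, then $\lambda\otimes1\colon Z\to M$ is bijective.
\end{thm}

\begin{proof}
The last assertion is part of Lemma~\ref{lem:twoterm}. For the first we use dimension shifting. For a finite discrete $\F_p[G_K]$-module $X$, put $\cH^i(X)=H^i(\mathbf D^\bullet(T/p\otimes X))$. By Proposition~\ref{prop:etale}(2) and Lemmas~\ref{lem:descent} and~\ref{lem:twoterm},
\[
\cH^i(\F_p[G])=H^i(M_L^\bullet/p)=0\qquad(i\geq2).
\]
Choose an exact sequence $0\to\Omega\to X_2\to X_1\to X_0\to\F_p\to0$ with each $X_j$ finite free over $\F_p[G]$. For $i\geq2$ all three connecting maps are injective, so their composite $\cH^i(\F_p)\to\cH^{i+3}(\Omega)$ is injective.

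This composite depends only on the Yoneda class of the sequence among finite discrete $\F_p[G_K]$-modules, which lies in $H^3(K,\Omega)$. That group vanishes, since $\operatorname{cd}_p(K)\leq1+\operatorname{cd}_p(k)\leq2$ \cite[II, \S4.3]{Ser}. Hence $H^i(M^\bullet/p)=\cH^i(\F_p)=0$ for $i\geq2$.

So the $\Z_p$-module $H^i(M^\bullet)$ is $p$-divisible for $i\geq2$. It is also killed by $|G|$, by Lemmas~\ref{lem:descent} and~\ref{lem:twoterm}, and therefore vanishes. The same lemmas give $H^i(\Pi^\bullet)=0$ for $i\geq2$, and the assertion for $M_E^\bullet$ follows.
\end{proof}

\begin{rem}
For general $L$, restriction maps $Z$ to $Z^1(M_L^\bullet)\simeq M$, and the kernel embeds in $\prod_{g\neq1}M$. Indeed, if an invariant cocycle $(b_{\mathbf g})$ has $b_{(1,1)}=0$, then $b_{(g,g)}=0$. The cocycle condition over $A_{(1,g,g)}$ then says that $b_{(1,g)}$ descends along $\fS\to A_{(1,g)}$.
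\end{rem}

\begin{eg}\label{eg:wild}
Let $L/K$ be totally ramified and cyclic of degree $p$, and let $T=\Z_p$. Then $g\pi/\pi\equiv1\pmod\pi$, so $u\mapsto0$ and $v_j\mapsto1$ define maps $A_{\mathbf g}\to W$. They give a retraction of $\fM^\bullet=A^\bullet$ onto the cochain complex of $G$ with coefficients in $W$. Hence $H^{2i}(\fM^\bullet)\neq0$ for all $i$.
\end{eg}

\section{Bloch--Kato local conditions for de Rham lattices}

\subsection{The \texorpdfstring{$u$}{u}-localized Herr complexes}

\begin{defn}\label{def:herr}
The \emph{$u$-localized prismatic Herr complexes} $\cC_g=\cC_g(T)$ and $\cC_f=\cC_f(T)$ are given by the formulas of Construction~A.
\end{defn}

The differential $d^1$ takes values in $Z^\sharp$ by Corollary~\ref{cor:sharp}. We have $d^2_f\circ d^1_f=0$ because the residue kills coboundaries and commutes with Frobenius. There is an exact sequence of complexes
\begin{equation}\label{eq:fg}
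0\longrightarrow[\cR\xrightarrow{\varphi-1}\cR][-2]\longrightarrow\cC_f\longrightarrow\cC_g\longrightarrow0,
\end{equation}
whose connecting maps are induced by the residue.

For $\cF=\fM$ or $M$, put $\Tot(\cF)=\fib(\varphi-1\colon\cF^\bullet\to\cF_E^\bullet)$. Then $\cC_g$ is a subcomplex of $\Tot(M)$ with the same terms in degrees $0$ and $1$. By Theorem~\ref{thm:amplitude}, we may replace $M^\bullet$ and $M_E^\bullet$ by their truncations $\tau_{\leq1}$, and $Z^1(M_E^\bullet)/Z^\sharp=H^1(\Pi^\bullet)$. This gives an exact triangle
\begin{equation}\label{eq:tot}
\cC_g\longrightarrow\Tot(M)\longrightarrow H^1(\Pi^\bullet)[-2].
\end{equation}
Completion and Proposition~\ref{prop:etale}(1) give the comparison maps
\[
\cC_f\longrightarrow\cC_g\longrightarrow\Tot(M)\longrightarrow R\Gamma(K,T).
\]

\subsection{The comparison theorem}

\begin{thm}\label{thm:main}
Let $\star\in\{f,g\}$.
\begin{enumerate}
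\item The comparison map identifies $R\Gamma(K,T)$ with the derived $p$-completion of $\cC_\star$.
\item It induces isomorphisms $H^0(\cC_\star)\simeq H^0(K,T)$ and $H^1(\cC_\star)\simeq H^1_\star(K,T)$.
\item We have $H^2(\cC_f)\simeq H^1(K,V/T)/H^1_f(K,V/T)$ and $H^3(\cC_f)\simeq H^2(K,V/T)$, and there is an exact sequence
\[
0\to \frac{H^1(K,V/T)}{H^1_g(K,V/T)}\to H^2(\cC_g)\to\cR/(\varphi-1)\cR\to H^2(K,V/T)\to0 .
\]
\end{enumerate}
\end{thm}

Two propositions on rational cohomology precede the proof.

\begin{prop}\label{prop:low}
The comparison map induces isomorphisms $H^0(\cC_g)_\Q\simeq H^0(K,V)$ and $H^1(\cC_g)_\Q\simeq H^1_g(K,V)$. The class of a cocycle $(a,b)$ lies in $H^1_f(K,V)$ if and only if $\res b=0$.
\end{prop}

\begin{proof}
The complex \eqref{eq:polar} is acyclic for $m=0$, so $\Tot(\fM)_\Q\to\Tot(M)_\Q$ is a quasi-isomorphism. We may therefore work with $\Tot(\fM)$, where we argue as in \cite[\S6.2]{DZ}. Its $H^0$ is the group of equivariant morphisms $\cO_\Prism\to\fM_\Prism$, which is $T^{G_K}$.

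Let $(a,b)\in\fM_E\oplus Z^1(\fM^\bullet)$ be a cocycle. On $\fM\oplus\fS y$, the formulas $\partial y=b$ and $\varphi(y)=y+a$ define a $G$-invariant descent datum and a compatible Frobenius. We obtain an equivariant $F$-crystal extending $\cO_\Prism$ by $\fM_\Prism$. Its realization is an extension
\begin{equation}\label{eq:U}
0\longrightarrow T\longrightarrow U\longrightarrow\Z_p\longrightarrow0
\end{equation}
of $G_K$-lattices which is semistable over $L$, so $[U]\in H^1_g(K,T)$. The comparison map sends $[(a,b)]$ to $[U]$, since both are the image of $1$ under a connecting map. If $U$ splits, then so does the extension of crystals, by full faithfulness, and $(a,b)$ is a coboundary. This proves injectivity.

Conversely, suppose that the extension \eqref{eq:U} is de Rham. Then it is semistable over $L$ by \cite[Th\'eor\`eme~6.2]{Ber02}. By Theorem~\ref{thm:class} and flatness,
\begin{equation}\label{eq:MU}
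0\longrightarrow\fM^\bullet_\Q\longrightarrow\fM(U)^\bullet_\Q\longrightarrow A^\bullet_\Q\longrightarrow0
\end{equation}
is exact. If $y\in\fM(U)_\Q$ lifts $1$, then $((\varphi-1)y,\partial y)$ is a cocycle of $\Tot(\fM)_\Q$ which maps to $[U]$. This proves surjectivity.

The sequence \eqref{eq:MU} remains exact modulo $u$, and $\res(\partial y)$ is the image of $1$ under the resulting connecting map. By Proposition~\ref{prop:u}(3), it vanishes exactly when $1\in D_\cris(\Q_p)$ lifts to $D_\cris(U_\Q)$. This is the condition $[U]\in H^1_f(K,V)$.
\end{proof}

Put $H=H^1(M^\bullet)_\Q$ and $H^\circ=\Ker(\res\colon H\to\cR)$. Let $\iota\colon H\to H^1(M_E^\bullet)_\Q$ be the natural map.

\begin{prop}\label{prop:high}
The map $\res\colon H\to\cR$ is surjective, and $(\varphi-\iota)H^\circ=\iota H^\circ$. Consequently the residue induces a surjection $H^1(\cC_g)_\Q\to\cR^{\varphi=1}$ and an isomorphism $H^2(\cC_g)_\Q\simeq\cR/(\varphi-1)\cR$.
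\end{prop}

\begin{proof}
By Lemma~\ref{lem:descent}, the first two assertions follow from those over $L$ by taking $G$-invariants. So assume for them that $L=K$. The residue is surjective since $H^2(u\fM^\bullet)=0$. Corollary~\ref{cor:sharp} gives $\varphi H\subset\iota H$, and compatibility with residues gives $\varphi H^\circ\subset\iota H^\circ$. The group $H^\circ$ is the image of $H^1(u\fM^\bullet)_\Q$. By Proposition~\ref{prop:u}(1), it is also the image of $H^1(u^m\fM^\bullet)_\Q$ for every $m\geq1$. For large $m$, Proposition~\ref{prop:approx} then shows that $\iota H^\circ\subset(\varphi-\iota)H^\circ$.

Now let $L$ be arbitrary. By definition, $H^2(\cC_g)_\Q$ is the cokernel of $\varphi-\iota\colon H\to\iota H$, and $(a,b)\mapsto[b]$ maps $H^1(\cC_g)_\Q$ onto its kernel. Apply the snake lemma to the map $\varphi-\iota$ from $0\to H^\circ\to H\to\cR\to0$ to $0\to\iota H^\circ\to\iota H\to\cR\to0$.
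\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $\cR$ and $H^1(\Pi^\bullet)$ are $\Q_p$-vector spaces. By \eqref{eq:fg} and \eqref{eq:tot}, the complexes $\cC_f$, $\cC_g$ and $\Tot(M)$ therefore have the same derived $p$-completion. The terms of $\Tot(M)$ are $p$-torsion-free, so (1) follows from Proposition~\ref{prop:etale}(1).

By (1), the comparison map is a quasi-isomorphism after derived tensor product with $\Q_p/\Z_p$. We obtain a morphism of exact triangles
\begin{equation}\label{eq:fracture}
\begin{array}{ccccc}
\cC_\star&\longrightarrow&(\cC_\star)_\Q&\longrightarrow&R\Gamma(K,V/T)\\
\downarrow&&\downarrow&&\Vert\\
R\Gamma(K,T)&\longrightarrow&R\Gamma(K,V)&\longrightarrow&R\Gamma(K,V/T).
\end{array}
\end{equation}
Propositions~\ref{prop:low} and~\ref{prop:high} and the sequence \eqref{eq:fg} give the rational cohomology:
\[
\begin{array}{c|cccc}
&H^0&H^1&H^2&H^3\\\hline
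(\cC_f)_\Q&H^0(K,V)&H^1_f(K,V)&0&0\\
(\cC_g)_\Q&H^0(K,V)&H^1_g(K,V)&\cR/(\varphi-1)\cR&0.
\end{array}
\]
The upper triangle shows that $H^0(\cC_\star)$ is the kernel of $H^0(K,V)\to H^0(K,V/T)$, which is $H^0(K,T)$. It also gives an exact sequence
\[
H^0(K,V)\to H^0(K,V/T)\to H^1(\cC_\star)\to H^1_\star(K,V)\to H^1(K,V/T).
\]
Comparison with the lower triangle shows that $H^1(\cC_\star)\to H^1(K,T)$ is injective, with image the full preimage of $H^1_\star(K,V)$. This is (2). The remainder of the long exact sequence of the upper triangle is (3).
\end{proof}

\subsection{Consequences and examples}
Let $R\Gamma_f(K,V)$ be the fibre of the natural map from $\tau_{\leq1}R\Gamma(K,V)$ to $(H^1(K,V)/H^1_f(K,V))[-1]$.

\begin{cor}
In $D(\Z_p)$ we have $\cC_f(T)\simeq\fib\big(R\Gamma_f(K,V)\to R\Gamma(K,V/T)\big)$; in particular this object does not depend on $L$ or $\pi$. If $K/\Q_p$ is finite, then $H^i(\cC_f(T))$ is Pontryagin dual to $H^{3-i}(\cC_f(T^\vee(1)))$, the groups being compact in degrees $0,1$ and discrete in degrees $2,3$.
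\end{cor}

\begin{proof}
The first assertion follows from \eqref{eq:fracture} and the table. The second follows from Theorem~\ref{thm:main} and Tate duality, under which $H^1_f(K,V/T)$ is the exact annihilator of $H^1_f(K,T^\vee(1))$ \cite[Proposition~3.8]{BK90}.
\end{proof}

\begin{eg}
Let $p>2$, $K=L=\Q_p(\zeta_p)$, $\pi=\zeta_p-1$ and $T=\Z_p(-1)$. Here $H^1_f(K,T)=\Z/p$, whereas the complex of \cite{DZ} has no first cohomology \cite[Example~6.21]{DZ}. We have $\fM=\fS y$ with $\varphi(y)=Ey$, and $E\equiv u^{p-1}\pmod p$. So $u^{-1}y$ spans $(M/p)^{\varphi=1}$. Since $G_K$ acts trivially on $T/p$, Proposition~\ref{prop:etale} shows that $d^0(u^{-1}y)$ is divisible by $p$. The cocycle $p^{-1}d^0(u^{-1}y)$ represents the Bockstein of a generator of $H^0(K,T/p)$, and thus generates $H^1_f(K,T)$.
\end{eg}

\begin{rem}
Poles of bounded order suffice to represent all classes. Suppose that the weights lie in $[-h,h]$. For a de Rham extension \eqref{eq:U}, the map $\fM(U)\to\fS$ has kernel $\fM$, and its image is an ideal $I$ of finite colength with
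\[
E^hI\subset\varphi(I)\fS,\qquad E^h\varphi(I)\subset I .
\]
By a theorem of Gabber and Li \cite[\S2]{GL}, such an ideal contains $u^m$ for some $m$ depending only on $p$, $\deg E$ and $h$. So $1$ lifts to $u^{-m}\fM(U)$, and $[U]$ is represented by a cocycle in $u^{-pm}E^{-h}\fM\oplus u^{-m}\fM^1$.
\end{rem}

\section{Relation with the \texorpdfstring{$E$}{E}-localized Herr complex}\label{sec:H2}

In this section $p>2$ and $L=K$. The complexes of \cite[Definition~6.2]{DZ} are
\[
\cC^{*,\fh}_{\varphi,\tau}(T)=\big[\fM\xrightarrow{d^0}\fM_E\oplus N_*(\fM)\xrightarrow{d^1}N^\fh_*(\fM)\big],\qquad *\in\{\cris,\st\}.
\]
By \cite[Proposition~5.6]{DZ}, $N_*(\fM)$ is the group of \v Cech--Alexander $1$-cocycles, on the logarithmic site for $*=\st$ and on the ordinary site for $*=\cris$. The power series argument in that proof takes place after inverting $pE$ and is reversible \cite[Lemma~5.5 and Remark~6.3]{DZ}. So it also identifies $N_*^\fh(\fM)$ with the cocycles of the $E$-localized complex. In particular, $\cC^{\st,\fh}_{\varphi,\tau}(T)\simeq\Tot(\fM)$ by Lemma~\ref{lem:twoterm}.

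\begin{lem}\label{lem:cris}
If $V$ is crystalline, then $N_\cris(\fM)=Z^1(u\fM^\bullet)$ and $N^\fh_\cris(\fM)=Z^1(u\fM_E^\bullet)$.
\end{lem}

\begin{proof}
The non-logarithmic self-product $A^{(2)}\subset A^1$ is topologically generated as a $\delta$-ring over $\fS$ by $z'=(u_1-u_0)/E=uz$. Since $\delta^i(uz)=u^{p^i}\delta^i(z)$, it lies in $\fS+uA^1$. A cocycle vanishes on the diagonal, so $N_\cris(\fM)\subset Z^1(u\fM^\bullet)$.

The map $\lambda'=u^{-1}\lambda\colon A^{(2)}\to\fS$ is well defined, kills $1$, and modulo $E$ takes the coefficient of $z'$. The description \eqref{eq:PD} holds for the non-logarithmic self-products \cite[Proposition~3.8]{DZ}, with $z'$ in place of $z$ and $E'(\pi)$ in place of $\beta$. The proof of Lemma~\ref{lem:twoterm} therefore shows that $\lambda'\otimes1\colon N_\cris(\fM)\to\fM$ is bijective. So $\lambda\otimes1$ maps both $N_\cris(\fM)$ and $Z^1(u\fM^\bullet)$ bijectively onto $u\fM$, and the two are equal. For the second equality, apply the same argument to $E^{-s}\fM$ and take the union over $s$.
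\end{proof}

\begin{thm}\label{thm:H2}
The $K$-vector space $H^1(\Pi^\bullet)$ has dimension $r=\#\{j:h_j<0\}$, and there is an exact sequence
\[
0\to D/\big(ND+(p\varphi-1)D\big)\to H^2\big(\cC^{\st,\fh}_{\varphi,\tau}(T)\big)_\Q\to H^1(\Pi^\bullet)\to0 .
\]
If $V$ is crystalline, then $H^2(\cC^{\cris,\fh}_{\varphi,\tau}(T))_\Q\simeq H^1(\Pi^\bullet)$. In both cases the rational second cohomology vanishes if and only if $r=0$.
\end{thm}

\begin{proof}
The dimension is given by Proposition~\ref{prop:E}(1). Since $\Tot(\fM)_\Q\simeq\Tot(M)_\Q$, the exact sequence follows from \eqref{eq:tot} and Propositions~\ref{prop:high} and~\ref{prop:u}(2).

Let $V$ be crystalline. By Lemma~\ref{lem:cris}, $(N^\fh_\cris(\fM)/\partial\fM_E)_\Q$ is the kernel of the residue on $H^1(\fM_E^\bullet)_\Q=H^1(M_E^\bullet)_\Q$. The image of $(\varphi-1)N_\cris(\fM)_\Q$ in this kernel is $(\varphi-\iota)H^\circ=\iota H^\circ$. As the residue is already surjective on $H$, the quotient is $\Coker\iota=H^1(\Pi^\bullet)$.

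Finally, if $r=0$, then $\varphi$ preserves the lattice $\fM/u\fM$ of $D$, so $p\varphi-1$ is bijective on $D$.
\end{proof}

For non-negative weights, \cite[Remark~6.22]{DZ} introduces the cokernel $\mathcal P_*(\fM)$ of the map from the effective Herr complex to the localized one, and shows that its only cohomology is $H^2(\cC^{*,\fh}_{\varphi,\tau}(T))$. Theorem~\ref{thm:H2} thus proves that $\mathcal P_*(\fM)[1/p]$ is acyclic, as expected there.

\appendix
\section{Successive approximation for Frobenius on cocycles}\label{app}

When $V$ has negative weights, Frobenius creates poles along $E$, so the series $\sum\varphi^i$ is not defined on cocycles. We remove the pole by a coboundary at each step. Recall that $\varphi(\fM)\subset E^{-h}\fM$. For $m\in\Z$ and $-h\leq i\leq0$, put
\[
\Pi^\bullet_{m,i}=u^mE^i\fM_L^\bullet/u^m\fM_L^\bullet .
\]
The terms of this complex are $p$-torsion-free, and its rationalization is $E^iM^\bullet_L/M^\bullet_L$ for every $m$.

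\begin{lem}\label{lem:uniform}
There is $c\geq0$ such that $p^c$ kills the torsion subgroup of $H^1(\Pi^\bullet_{m,-h})$ for every $m$.
\end{lem}

\begin{proof}
In $A_L^n$ we have $u_j/u_0\equiv1\pmod E$. For $-h\leq i<0$, multiplication by $u_0^m$ therefore identifies $\Gamma^\bullet_i=E^i\fM_L^\bullet/E^{i+1}\fM_L^\bullet$ with $\Pi^\bullet_{m,i}/\Pi^\bullet_{m,i+1}$. By Lemma~\ref{lem:twoterm}, $H^1(\Gamma^\bullet_i)$ is finitely generated over $W$; let $p^{c_i}$ kill its torsion. In the exact sequence
\[
H^1(\Pi^\bullet_{m,i+1})\longrightarrow H^1(\Pi^\bullet_{m,i})\longrightarrow H^1(\Gamma^\bullet_i),
\]
the first map has torsion kernel by Proposition~\ref{prop:E}(1). So $p^{c_i}$ times a torsion class in the middle comes from a torsion class on the left. We may take $c=\sum_ic_i$.
\end{proof}

\begin{prop}\label{prop:approx}
For all sufficiently large $m$, every $b\in Z^1(u^m\fM_L^\bullet)$ can be written as $\partial a-(\varphi-1)b'$ with $a\in\fM_E$ and $b'\in Z^1(u^m\fM_L^\bullet)$.
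\end{prop}

\begin{proof}
Take $c$ as in Lemma~\ref{lem:uniform}, and suppose that $u^{(p-1)m-1}\in(p^c,E^h)$. This holds for all large $m$. Since $\varphi(b)\in u^{pm}E^{-h}\fM^1_L$, its image in $\Pi^1_{m+1,-h}$ has the form $p^cy$. As the terms are $p$-torsion-free, $y$ is a cocycle. Its class is torsion by Proposition~\ref{prop:E}(2), so $p^cy$ is a coboundary. Thus
\[
\varphi(b)=b_1+\partial a_0,\qquad b_1\in Z^1(u^{m+1}\fM_L^\bullet),\quad a_0\in u^{m+1}E^{-h}\fM .
\]
Starting from $b_0=b$ and repeating this step, we find $\varphi(b_i)=b_{i+1}+\partial a_i$ with $b_i\in Z^1(u^{m+i}\fM_L^\bullet)$ and $a_i\in u^{m+i+1}E^{-h}\fM$. The series $b'=\sum b_i$ and $a=\sum a_i$ converge $u$-adically, and $\varphi$ and $\partial$ are continuous. Summing gives $(\varphi-1)b'=-b+\partial a$.
\end{proof}

\end{document}
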